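\documentclass{amsart}
\usepackage[hmarginratio={1:1}]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand\CH{\mathrm{CH}}
\newcommand\M{\mathcal{M}}
\newcommand\Mb{\overline{\M}}
\newcommand\ct{\mathrm{ct}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\Pj{\mathbb{P}}
\newcommand\bA{\mathbb{A}}
\newcommand\Gm{\mathbb{G}_{\mathrm m}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\oo{\mathcal{O}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cS{\mathcal{S}}
\newcommand\cK{\mathcal{K}}
\newcommand\cH{\mathcal{H}}
\newcommand\cR{\mathcal{R}}
\newcommand\sm{\setminus}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\numberwithin{equation}{section}

\title{The integral Chow ring of $\M_2^{\ct}$ in every characteristic}
\author{Claude}
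\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, over an arbitrary field, the integral Chow rings of $\M_2^\ct$, of $\Mb_2$, and of every open union of strata of $\Mb_2$. This settles two constants left open by Helfer, Jovinelly, Larson, Tenie and Wang, covers characteristics $2$ and $3$, and shows that the known presentations lack a relation in characteristic $5$. We also treat one marked point, and smooth bases over a Dedekind domain.
\end{abstract}

\maketitle

\section{Introduction}

Intersection theory on moduli of curves began with Mumford's description of the rational Chow ring of $\Mb_2$ \cite{Mum}. After Totaro and Edidin--Graham made integral coefficients available for quotient stacks \cite{Tot,EG}, genus two again became a test case. The integral Chow rings were found:
\begin{itemize}
\item for $\M_2$, by Vistoli \cite{Vis};
\item for $\Mb_2$, by E.~Larson \cite{Lar}, with a second proof by Di Lorenzo--Vistoli \cite{DLV};
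\item for $\Mb_{2,1}$, by Di Lorenzo--Pernice--Vistoli \cite{DLPV};
\item for the stack $\M_2^\ct$ of curves of compact type, by Helfer--Jovinelly--Larson--Tenie--Wang \cite{HJLTW}. They also treat the other open unions of strata, but three of the resulting rings depend on unknown constants $w_{21},w_{32}\in\{0,1\}$.
\end{itemize}
All of these results exclude characteristics $2$ and $3$. More recently, Bishop has treated $\M_3$ and $\mathcal A_3$ over $\mathbb C$ \cite{Bis}.

Here we remove both the hypothesis on the characteristic and the unknown constants. Let $\lambda_1,\lambda_2$ be the Chern classes of the Hodge bundle, and let $\delta_1$ be the class of the divisor of curves with a separating node.

\begin{thm}\label{thm:ct}
Over any field of characteristic $p\ge0$, the ring $\CH^*(\M_2^\ct)$ is the quotient of
\[
\Z[\lambda_1,\lambda_2,\delta_1]/(12\delta_1\lambda_1,\ 24\delta_1\lambda_2,\ 10\lambda_1-2\delta_1,\ 2\lambda_1^2-24\lambda_2+\delta_1\lambda_1-\delta_1^2)
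\]
by the ideal
\[
\begin{cases}
(3\lambda_1^2-6\lambda_2,\ 5\lambda_1\lambda_2-\delta_1\lambda_2,\ 15\lambda_2^2)&\text{if }p=2,\\
(8\lambda_1^2-16\lambda_2,\ 80\lambda_2^2)&\text{if }p=3,\\
(48\lambda_2^2)&\text{if }p=5,\\
0&\text{otherwise.}
\end{cases}
\]
\end{thm}

We also compute $\CH^*(\M_{2,1}^\ct)$ and $\CH^*(\Mb_{2,1})$ over every field (Theorem~\ref{thm:pointed}). In the unpointed case, the field can be replaced by a smooth scheme over a Dedekind domain (Theorem~\ref{thm:base}).

\subsection{The Boundary Stratification}
We label the closed strata as in \cite{HJLTW}: the index has a $0$ for each nonseparating node of the general curve, and a $1$ for a separating node. Thus $\M_2^\ct=\Mb_2\sm\Delta_0$. For a positive integer $n$, write $n'$ for its largest divisor prime to $p$, with $n'=n$ if $p=0$.

\begin{thm}\label{thm:main}
Over any field of characteristic $p\ge0$, we have $\CH^*(\Mb_2)\cong\Z[\lambda_1,\lambda_2,\delta_1]/I_p$, where
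\[
I_p=\big(2'\delta_1(\delta_1+\lambda_1),\ \delta_1^2(\delta_1+\lambda_1),\ 24'(\lambda_1^2-2\lambda_2),\ 4'\lambda_2(5\lambda_1-\delta_1),\ 240'\lambda_2^2\big).
\]
The Chow ring of the complement of any union of closed strata is the quotient of this ring by the sum of the corresponding ideals below, which do not depend on $p$:
\begin{align*}
J_{000}&=(96\delta_1\lambda_2),& J_{00}&=(60\lambda_1^2-12\delta_1\lambda_1,\ 48\delta_1\lambda_2),\\
J_{001}&=(144\delta_1\lambda_2),& J_{01}&=(12\delta_1\lambda_1,\ 24\delta_1\lambda_2),\\
J_1&=(\delta_1),& J_0&=(10\lambda_1-2\delta_1,\ 2\lambda_1^2-24\lambda_2+\delta_1\lambda_1-\delta_1^2).
\end{align*}
\end{thm}

For $p\ne2,3,5$, these are the presentations of \cite[Theorem~5.6]{HJLTW} with $w_{21}=w_{32}=0$. For $p>0$, the ring $\CH^*(\Mb_2)$ is the characteristic zero ring modulo its $p$-primary torsion (\S\ref{subsec:conclusion}).

The case $p=5$ corrects \cite{Vis,Lar,DLV,HJLTW}, whose statements allow this characteristic. Indeed, the map to $\F_5[t]$ given by $(\lambda_1,\lambda_2,\delta_1)\mapsto(t,3t^2,0)$ kills $I_0$ and all the ideals $J_\star$, but not $48\lambda_2^2$. The extra relation arises because a fivefold root of a binary sextic need not be rational over an imperfect field.\footnote{The introduction of \cite{HJLTW} lists a further relation $168\lambda_1\lambda_2^2$, of degree $5$, which does not appear in its Theorem~5.6. The same map shows that this class is nonzero in characteristic zero.}

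There is an independent check. Frobenius bounds the orders of the Chern classes of the de Rham bundle of an abelian scheme \cite[Proposition~3.1]{Moo}, which on $\M_2^\ct$ gives
\[
(p^2-1)(\lambda_1^2-2\lambda_2)=(p^4-1)\lambda_2^2=0.
\]
As $\gcd(5^4-1,240)=48$, these known relations account for all the extra relations in Theorem~\ref{thm:ct} except $5\lambda_1\lambda_2-\delta_1\lambda_2$. The main content of the theorem is that the list is complete.

\subsection{Methods}
A stable curve of genus two is a complete intersection of degrees $2$ and $6$ in $\Pj(1,1,2,3)$; compare Catanese--Pignatelli \cite{CP}. We show that the Chow ring can be computed from the space of such equations, although its quotient stack is not $\Mb_2$. This space is defined over $\Z$, and plays the part that the twisted conics of \cite{DLV} play when $p\ne2,3$.

We then excise the unstable curves and the boundary strata by means of envelopes, following Vistoli \cite{Vis}. For $p=2,3,5$ the envelopes must be twisted by Frobenius. Classes are identified by restriction to two fibres, as in the patching method of \cite{DLV}, and to a bielliptic family, an idea taken from \cite{Lar,HJLTW}. The proofs do not rely on the earlier integral computations.

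\section{Preliminaries}

\subsection{Assumptions and conventions}
Unless another base is named, we work over an arbitrary field $k$ of characteristic $p$. Quotients are stack quotients, and Chow groups are those of \cite{EG}. An affine bundle is a torsor under a vector bundle, and $\Pj\mathcal E$ parametrizes lines in $\mathcal E$.

We use torus localization \cite{EGloc} and specialization from $\Q$ to $\F_p$ \cite[\S20.3]{Ful}. For schemes smooth over $\Z$, specialization respects products, Chern classes, fundamental classes and proper pushforward.

\subsection{Common groups and classes}
Let $\Gamma=\GL_2\times\Gm$. Let $E$ be the standard representation of $\GL_2$, with basis $x_0,x_1$ of weights $a,b$. Let $L_\delta$ be the standard character of $\Gm$, and put $L=\det E\otimes L_\delta$. Then
\[
A:=\CH^*(\mathrm B\Gamma)=\Z[\lambda_1,\lambda_2,\delta],\qquad \lambda_i=c_i(E),\quad\delta=c_1(L_\delta).
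\]
The class $\delta$ will correspond to $\delta_1$. We set $R_p=A/I_p$ and
\begin{gather*}
\gamma=c_1(L)=\lambda_1+\delta,\qquad\sigma=\lambda_1^2-2\lambda_2,\qquad\mu=\lambda_2(5\lambda_1-\delta),\\
\delta_0=10\lambda_1-2\delta,\qquad\beta=2\lambda_1^2-24\lambda_2+\delta\lambda_1-\delta^2.
\end{gather*}
In $A$ we have
\begin{equation}\label{eq:idA}
\lambda_1\delta_0+\beta=12\sigma-\delta\gamma,\qquad\lambda_2\delta_0=2\mu,\qquad\gamma\lambda_2+\mu=6\lambda_1\lambda_2.
\end{equation}
Hence, modulo $(2\delta\gamma,24\sigma,4\mu)$,
\begin{equation}\label{eq:idR}
\begin{gathered}
4\delta\lambda_2=20\lambda_1\lambda_2,\qquad4\gamma\lambda_2=24\lambda_1\lambda_2,\qquad4\gamma\lambda_1\lambda_2=48\lambda_2^2,\\
240\lambda_2^2=20\gamma\lambda_1\lambda_2=4\gamma\mu=0.
\end{gathered}
\end{equation}
In particular, the last generator of $I_0$ is redundant.

\subsection{Envelopes and pushforwards}
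Call $Y$ \emph{linear over} $Y_0$ if it is obtained from $Y_0$ by repeatedly passing to equivariant affine bundles and invariant open subsets. Pullback from $Y_0$ to $Y$ is then surjective on equivariant Chow groups.

Proper equivariant maps $Y_i\to Z$ \emph{envelop} $Z$ if every field-valued point of $Z$ lifts to some $Y_i$. Since $\Gamma$ is special, the same lifting property holds on the mixed spaces, so the pushforwards from the $Y_i$ generate $\CH^\Gamma_*(Z)$. By excision, this can be applied one stratum of $Z$ at a time.

Write $\Pj^1=\operatorname{Proj}\Sym E$ and $h=c_1(\oo(1))$, so that $h^2-\lambda_1h+\lambda_2=0$. Suppose that $Y$ is linear over $\Pj^1$ and proper over $\Pj^1\times X$, with $X$ smooth, and that $[Y]$ pushes forward to $uh+v$. Then $1$ and $h-\lambda_1$ generate $\CH^*_\Gamma(Y)$ over $A$, and their pushforwards to $X$ are $u$ and $v$. We call this \emph{taking coefficients}.

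For $p>0$ we also use the Frobenius twist $\Pj'=\operatorname{Proj}\Sym\langle x_0^p,x_1^p\rangle$. Its points are forms $\ell\in\langle x_0^p,x_1^p\rangle$ up to scalar. Its hyperplane class $h'$ pulls back to $ph$ on $\Pj^1$, and coefficients are taken using $1$ and $h'-p\lambda_1$.

\section{Weighted Complete Intersections}\label{sec:model}

In this section we construct a smooth $\Gamma$-scheme $X$ over $\Z$, an open subset $X^s\subset X$, and a morphism $\pi\colon X^s/\Gamma\to\Mb_2$, with the following properties over $k$.

\begin{propn}\label{prop:model}
\leavevmode
\begin{enumerate}
\item The ring $B:=\CH^*_\Gamma(X)$ is $A/(2'\delta\gamma,\delta^2\gamma)$.
\item For every open $U\subset\Mb_2$, the map $\pi^*\colon\CH^*(U)\to\CH^*_\Gamma(\pi^{-1}U)$ is an isomorphism. It sends $\lambda_i$ to $\lambda_i$ and $\delta_1$ to $\delta$.
\end{enumerate}
\end{propn}

\subsection{The family}
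Let $P=\Z[x_0,x_1,y]$, where $\deg x_i=1$, $\deg y=2$, and $y$ is $\Gamma$-invariant. Let $\cQ\subset P_2\otimes L_\delta$ be the open set of
\[
Q=\tau y-q(x_0,x_1)\qquad\text{with $\tau\ne0$ or $\operatorname{disc}q\neq0$.}
\]
The quotients $\cS_n=P_n/QP_{n-2}$ are vector bundles of rank $n+1$ on $\cQ$. Where $\tau\neq0$, they equal $\Sym^nE$. Where $\tau=0$, an element $H\in\cS_6$ has a well-defined coefficient $c$ of $y^3$. Define
\[
X=\big\{(Q,G,H):\ G\in\cS_3\otimes L^{-1},\ H\in\cS_6\otimes L^{-2},\ \text{and $c\ne0$ if $\tau=0$}\big\}.
\]
With $z$ a variable of degree $3$ spanning $L$, consider the flat family
\[
C=\{Q=0,\ z^2+Gz=H\}\subset\Pj(1,1,2,3)\times X.
\]
It misses the stacky points of $\Pj(1,1,2,3)$. Adjunction gives
\begin{equation}\label{eq:adj}
\omega_{C/X}\cong\oo(1)\otimes\det E\otimes L_\delta\otimes L^{-1}=\oo(1).
\end{equation}
So the fibres have genus two and ample dualizing sheaf, and the Hodge bundle is $E$. Let $X^s$ be the locus where the fibre is nodal, hence stable. This defines $\pi$.

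For $\tau\ne0$ the fibre is a double cover of $\Pj^1$, and has no separating node. For $\tau=0$ it consists of two Weierstrass cubics meeting at the point $x=0$. Near that point we may use the chart $z=y$. There the second equation reads $y^2=cy^3$ modulo $(x_0,x_1)$, and $y=1/c$ is a simple root. So $x_0,x_1$ are \'etale coordinates on the surface defined by the second equation. In these coordinates $C$ is given by $q(x)=\tau y$, with $y$ a unit. Thus the point is a node with smoothing parameter $\tau$, and $\pi^*\delta_1=\delta$.

Away from $x=0$, the curve $C$ is a double cover of
\[
\cK=\{Q=0,\ x\neq0\}\subset\Pj(1,1,2)\times\cQ.
\]
This is a smooth curve over $\cQ$. Its fibre is $\Pj^1$ if $\tau\ne0$, and two disjoint affine lines if $\tau=0$. It is a divisor of class $2h+\delta$ in the product of $\cQ$ with the total space of $\oo_{\Pj^1}(2)$, so
\begin{equation}\label{eq:omegaK}
c_1(\omega_{\cK/\cQ})=\gamma-2h.
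\end{equation}
Both $\cK$ and $\cK\cap\{\tau=0\}$ are linear over $\Pj^1$.

\subsection{The Chow ring of $X$}
We first excise from $P_2\otimes L_\delta$ the locus where $\tau=0$ and $q$ is degenerate.

If $p\ne2$, the degenerate forms are enveloped by the pairs $(x,q)$ such that $q$ vanishes doubly at $x\in\Pj^1$. This locus has class $(2h+\delta)\gamma$. Taking coefficients and multiplying by $\delta$ gives $(2\delta\gamma,\delta^2\gamma)$. If $p=2$, the degenerate forms are those with no $x_0x_1$ term. They form a hyperplane of class $\gamma$, and we get $(\delta\gamma)$.

The locus $\tau=c=0$ is linear over a point and has class $-2\delta\gamma$, so it adds nothing. This proves Proposition~\ref{prop:model}(1).

\subsection{Comparison with $\Mb_2$}
\begin{lem}\label{lem:section}
Over $\Z$, there is a composite of two affine bundles $M\to\Mb_2$ that lifts to $X^s/\Gamma$.
\end{lem}

\begin{proof}
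Let $\cR_n$ be the pushforward of $\omega^n$ from the universal curve. It is a vector bundle whose formation commutes with base change. We begin with the geometric fibres of the algebra $\cR=\bigoplus\cR_n$.

If there is no separating node, then $\omega$ is base point free and gives a flat double cover of $\Pj^1$. The canonical ring is then $S\oplus Sz$, with $S=k[x_0,x_1]$ and $\deg z=3$. If there is a separating node, the canonical ring consists of the pairs of elements of the two Weierstrass rings whose leading coefficients at the node match. It is therefore $S\oplus Sz$ with $S=k[x_0,x_1,y]/(x_0x_1)$, where $y$ and $z$ do not vanish at the node.

The square of the residue at the separating node does not depend on the branch. It gives a surjection $\cR_2\to\oo_{\Delta_1}$, whose kernel is a vector bundle because $\Delta_1$ is a Cartier divisor. The lifts $y\in\cR_2$ of $1$ therefore form an affine bundle over $\Mb_2$.

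On this affine bundle, $\Sym^2\cR_1\oplus\oo y\to\cR_2$ is surjective. Its kernel is a line bundle $L_\delta^{-1}$, whose inclusion defines $Q$. By the description of the fibres, $Q$ lies in $\cQ$, the algebra $\cS$ injects fibrewise into $\cR$, and $L'=\cR_3/\cS_3$ is a line bundle.

Let $M$ be the affine bundle of splittings $z\colon L'\to\cR_3$. On $M$ we have $\cR=\cS\oplus\cS z$, so $z^2+Gz=H$ for unique $G$ and $H$. Moreover $c\ne0$ wherever $\tau=0$. Here $\oo(1)=\omega$, so the adjunction formula \eqref{eq:adj}, with $L'$ in place of $L$, shows that $\det\cR_1\otimes L_\delta\otimes L'^{-1}$ is trivial on the curve. It is then trivial on $M$. These data define the lift.
\end{proof}

By Lemma~\ref{lem:section} and homotopy invariance, $\pi^*$ is injective for every $U$. It is surjective because $\CH^*_\Gamma(\pi^{-1}U)$ is a quotient of $A$, whose generators lie in the image. This completes the proof of Proposition~\ref{prop:model}.

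\section{Test Families}

Let $X_0$ and $X_1$ be the fibres of $X\to\cQ$ over $Q=y$ and $Q=x_0x_1$. They are preserved by the two-dimensional tori on which $\delta=0$ and $\gamma=0$, respectively. The weights are:
\begin{equation}\label{eq:weights}
\begin{array}{c|c|c|c}
&\cS_2&\cS_3\otimes L^{-1}&\cS_6\otimes L^{-2}\\\hline
X_0&2a,\ a+b,\ 2b&2a-b,\ a,\ b,\ 2b-a&w_j=(4-j)a+(j-2)b\quad(0\le j\le6)\\
X_1&2a,\ 0,\ 2b&3a,\ a,\ b,\ 3b&6a,\ 4a,\ 2a,\ 0,\ 2b,\ 4b,\ 6b
\end{array}
\end{equation}
Note that
\[
w_0w_6=4(9\lambda_2-2\lambda_1^2),\qquad w_1w_5=16\lambda_2-3\lambda_1^2,\qquad w_2w_4=4\lambda_2,\qquad w_3=\lambda_1.
\]
Since $c$ has weight zero on $X_1$, both fibres have equivariant Chow ring $\Z[a,b]$. If $Y\to X$ is proper and $Y$ is smooth over $\cQ$, then restriction to these fibres commutes with pushforward.

\begin{propn}\label{prop:detect}
Suppose that $\zeta\in B$ and $\phi\in A$ have the same restrictions to $X_0$ and to $X_1$. Then $\zeta=\phi$ in $B$ in each of the following cases:
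\begin{enumerate}
\item $p=2$;
\item $\phi\in4A$, and $\zeta$ is supported on the locus of curves that are unstable or have at least two nonseparating nodes.
\end{enumerate}
\end{propn}

\begin{proof}
The difference $\zeta-\phi$ lies in the ideal $(\delta\gamma)\subset B$. This ideal is zero if $p=2$. Otherwise it is $\delta\gamma\cdot\F_2[\lambda_1,\lambda_2]$, and we detect it on a family of bielliptic curves. We may assume that $k$ is algebraically closed.

Let $V=k^2$, and fix a product $\kappa\in\Sym^3V$ of three pairwise nonproportional vectors. Let $T\subset V^3$ be the set of triples $(v_0,v_1,v_2)$ that span $V$, such that $v_0$ and $v_1$ are nonzero and do not both divide $\kappa$. A triple defines a surjection
\[
\langle x_0^2,x_1^2,y\rangle\to V,\qquad(x_0^2,x_1^2,y)\mapsto(v_0,v_1,v_2).
\]
Its kernel is spanned by
\[
Q=\det(v_0,v_1)\,y+\det(v_1,v_2)\,x_0^2+\det(v_2,v_0)\,x_1^2.
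\]
Take $G=0$, and let $H\in\cS_6$ be the cubic in $x_0^2,x_1^2,y$ that maps to $\kappa$.

If $\tau\ne0$, then $H$ is a squarefree cubic in $x_0^2,x_1^2$ that is not divisible by both of them. So it has at most one multiple root, which is double. If $\tau=0$, then $q$ is nondegenerate, $c\ne0$, and $H$ has three distinct roots on each line. We obtain a map $T\to X^s$ whose image avoids the support of $\zeta$.

Let $\Gm^2$ act on $v_0,v_1,v_2$ with weights $2b,2a,2a+2b$. The map is equivariant if we set $\delta=2\lambda_1$. The equivariant Chow group of $V^3\sm T$ is generated over $\Z[a,b]$ by invariant subvarieties \cite[Theorem~2.1]{Bri}. These have codimension at least two, and all weights are even, so their classes in $V^3$ are divisible by $4$.

Pullback to $T$ therefore gives a homomorphism $B\to(\Z/4)[a,b]$. It kills both $\zeta$ and $\phi$. It sends $\delta\gamma$ to $2\lambda_1^2$, so it is injective on $\delta\gamma\cdot\F_2[\lambda_1,\lambda_2]$.
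\end{proof}

\section{Excising the Unstable Curves}\label{sec:unstable}

Let $Z=X\sm X^s$. Together with Proposition~\ref{prop:model}, the following statement gives $\CH^*(\Mb_2)\cong R_p$.

\begin{propn}\label{prop:unstable}
The image of $\CH_*^\Gamma(Z)$ in $B$ is the ideal $(24'\sigma,\,4'\mu,\,240'\lambda_2^2)$.
\end{propn}

\subsection{Multiple zeros of the branch section}
Assume $p\ne2$, and use $f=G^2+4H$ in place of $H$ as a coordinate on $X$. Nonseparating nodes correspond to double zeros of $f$ on $\cK$, and $Z$ is the locus where $f$ has a zero of order at least three.

Let $W_m\subset\cK\times_\cQ X$ be the locus where $f$ vanishes to order at least $m$. It is proper over $X$, because $f$ does not vanish at the point $x=0$ of a singular conic. For $m\le3$ it is open in a subbundle of codimension $m$ over $\cK$, so it is linear over $\Pj^1$.

\begin{lem}\label{lem:W}
The pushforwards of $[W_2]$ and $[W_3]$ to $\Pj^1\times X$ are $\delta_0h+\beta$ and $24\sigma h-4\mu$.
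\end{lem}

\begin{proof}
The expression $\tau^3f(x,q/\tau)$ is a regular section, of class $6h-2\gamma+3\delta$. Along $\tau=0$ it equals $4cq^3$, which is not identically zero. So $W_1$ maps birationally onto its divisor.

By \eqref{eq:omegaK}, the divisors $W_2\subset W_1$ and $W_3\subset W_2$ have classes $4h-\gamma$ and $2h$. Now
\begin{equation}\label{eq:W2}
(6h-2\gamma+3\delta)(4h-\gamma)=24(h^2-\lambda_1h+\lambda_2)+\delta_0h+\beta,
\end{equation}
and $2h(\delta_0h+\beta)=24\sigma h-4\mu$ by \eqref{eq:idA}.
\end{proof}

In any characteristic, call a degree two divisor $D$ on a fibre of $\cK$ \emph{balanced} if $\tau\neq0$, or if $D$ has one point on each line. For such $D$, the restriction $\cS_2\to H^0(\oo_D(2))$ is surjective, and its kernel cuts out $D$. So the balanced divisors form the open subset $\cH_2\subset\Pj\cS_2$ of forms whose $y$-coefficient is nonzero if $\tau=0$.

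For $p\ne2$ and $m=2,3$, let $Y_m\subset\cH_2\times_\cQ X$ be the locus where $f$ vanishes on $mD$. It is linear over $\cH_2$. It is also proper over $X$: any degree two divisor with this property is balanced, since $f$ has only three zeros on each line. Put
\[
\xi=c_1(\oo_{\Pj\cS_2}(-1))-\gamma,\qquad\varepsilon=\lambda_2(16\lambda_2-3\lambda_1\gamma).
\]

\begin{lem}\label{lem:Y}
The generators $1,\xi,\xi^2$ of $\CH^*_\Gamma(Y_m)$ over $A$ push forward in $B$ to
\begin{align*}
m=2:&\qquad144\lambda_2-12\gamma\lambda_1,\qquad-12\gamma\sigma,\qquad4\gamma\lambda_1(3\lambda_1^2-11\lambda_2);\\
m=3:&\qquad36\varepsilon,\qquad-12\gamma\varepsilon,\qquad4\gamma^2\varepsilon.
\end{align*}
\end{lem}

\begin{proof}
By Proposition~\ref{prop:detect}, it suffices to check this on $X_0$ and $X_1$.

On $X_0$, we localize at the points $x_0^2,x_0x_1,x_1^2$ of $\Pj\cS_2$. The pushforward of $\xi^i$ is
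\[
\frac{(a-b)^ie_0-2\cdot0^i\,e_1+(b-a)^ie_2}{2(a-b)^2},
\]
where $0^0=1$ and, with $w=w_0\cdots w_6$,
\[
(e_0,e_1,e_2)=\begin{cases}(w_3w_4w_5w_6,\ w_0w_1w_5w_6,\ w_0w_1w_2w_3)&m=2,\\(w/w_0,\ w/w_3,\ w/w_6)&m=3.\end{cases}
\]
Expanding gives the stated classes with $\gamma=\lambda_1$.

On $X_1$, the fibre of $\cH_2$ is an affine plane with weights $2a,2b$, and $\xi=0$ on it. Localizing on the slice $c=1$, we find that $1$ pushes forward to $24a^2\cdot24b^2/4ab=144\lambda_2$ for $m=2$, and to $48a^3\cdot48b^3/4ab=576\lambda_2^2$ for $m=3$. These are the stated classes with $\gamma=0$.
\end{proof}

\subsection{The case $p\ne2,3$}
Consider a field-valued point of $Z$. If $f=0$, it lifts to $W_3$. If $f$ has two triple zeros, it lifts to $Y_3$. Otherwise $f$ has exactly one geometric zero of order $m\geq3$. This zero is purely inseparable, of degree dividing $m$. So it is rational, and the point lifts to $W_3$, unless $p=m=5$.

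By Lemma~\ref{lem:W}, the contribution of $W_3$ is $(24\sigma,4\mu)$. Modulo this ideal, \eqref{eq:idR} gives
\begin{equation}\label{eq:eps}
4\varepsilon=-80\lambda_2^2,\qquad12\varepsilon=0,\qquad4\gamma\varepsilon=-480\lambda_1\lambda_2^2=0.
\end{equation}
So $Y_3$ adds nothing. This proves Proposition~\ref{prop:unstable} for $p\ne2,3,5$.

If $p=5$, the remaining points lift to
\[
Y'=\{(\ell,Q,G,f)\in\Pj'\times X:\ \tau\ne0,\ \ell\mid f\}.
\]
This space is linear over $\Pj'$. It is the image of $W_5$, so it is proper over $X$, and its fibre over $X_1$ is empty.

Over $X_0$, its class at the fixed point $h'=5a$ is $w_0\cdots w_4=4\lambda_1\lambda_2(10\lambda_1a+2\lambda_1^2-24\lambda_2)$, and symmetrically at the other fixed point. So the class is $8\lambda_1\lambda_2(\lambda_1h'+\lambda_1^2-12\lambda_2)$. By Proposition~\ref{prop:detect}, the contribution of $Y'$ is generated by
\[
8\gamma\lambda_1\lambda_2\qquad\text{and}\qquad8\gamma\lambda_2(\lambda_1^2-12\lambda_2).
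\]
By \eqref{eq:idR} these reduce to $96\lambda_2^2$ and $-480\lambda_1\lambda_2^2=0$. As $240\lambda_2^2=0$, the new relation is $48\lambda_2^2$, as claimed.

\subsection{The cases $p=2,3$}
We first need a substitute for $W_3$ when $p=2$. In a local coordinate $t$ on $\cK$, the curve is $z^2+G(t)z=H(t)$. A point over $t=0$ is singular if and only if $G(0)=0$ and $G'(0)z=H'(0)$. It is then a node if and only if $G'(0)\neq0$. So we define
\[
W_3=\{G=dG=dH=0\}\subset\cK\times_\cQ X.
\]
Here $dH$ makes sense because $H$ is a section of the square of a line bundle. This $W_3$ is linear over $\cK$. It is proper over $X$, being the image of the locus of non-nodal singularities of $C$.

Over $X_0$ its class is
\[
(3h-\lambda_1)\,h\,(4h-\lambda_1)=6\sigma h-5\lambda_1\lambda_2.
\]
Over $X_1$, on the line $x_1=0$, it is a double cover of the subspace where $G$ vanishes on that line. This subspace has class $3a^2$, and the other line is symmetric. So $1$ and $h-\lambda_1$ push forward to $6\sigma$ and $-6\lambda_1\lambda_2$ on $X_1$.

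Combining Proposition~\ref{prop:detect} for $p=2$ with Lemma~\ref{lem:W} for $p=3$, we get in both cases
\begin{equation}\label{eq:W3p}
1\mapsto p\cdot24'\sigma,\qquad h-\lambda_1\mapsto-4'\mu\qquad\text{under }W_3\to X.
\end{equation}
We now envelop $Z$ in three steps.

\smallskip
\emph{Step 1.} Let $Z_\infty\subset Z$ be the locus $G=0$ if $p=2$. If $p=3$, let it be the locus where $f$ lies in the rank three subbundle spanned by the cubes of elements of $\cS_2$. It is linear over $\cQ$. By \eqref{eq:weights} and Proposition~\ref{prop:detect}, its class is
\[
\lambda_2(9\lambda_2-2\lambda_1\gamma)\quad(p=2),\qquad\qquad4\varepsilon\quad(p=3).
\]

\emph{Step 2.} A point of $Z\sm Z_\infty$ with $\tau=0$ has exactly one cuspidal component. The corresponding root of $q$ is rational, since $q$ is separable. On the line over a root $x$ of $q$, write $G=G_1y+G_3$ and, if $p=3$, write $f=4cy^3+f_2y^2+f_4y+f_6$. The component is cuspidal exactly when $G_1=G_3=0$ for $p=2$, and exactly when $f_2=f_4=0$ for $p=3$.

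So these points lift to a closed subscheme of $\Pj^1\times X$ that is linear over $\Pj^1$. Its class is $\delta(2h+\delta)$ times $(h-\gamma)(3h-\gamma)$ for $p=2$, or times $(2h-2\gamma)(4h-2\gamma)$ for $p=3$. In both cases this equals
\[
24'\delta h^2(2h-\lambda_1)=24'\delta(\sigma h-\lambda_1\lambda_2).
\]
The contribution is $(24'\delta\sigma,\ 24'\delta\lambda_1\lambda_2)$.

\smallskip
\emph{Step 3.} Let $W'$ be the reduced image of $W_3$ in $\Pj'\times X$. Over $\tau\neq0$, it is given by the condition $\ell\mid f$ if $p=3$. If $p=2$ and $H=\sum H_jx_0^{6-j}x_1^j$, it is given by
\[
\ell\mid G\qquad\text{and}\qquad\ell\mid H_1x_0^4+H_3x_0^2x_1^2+H_5x_1^4.
\]
In each case these are three independent linear conditions. So over $\tau\ne0$ the scheme $W'$ is linear over $\Pj'$, and $W_3\to W'$ is a base change of $\Pj^1\to\Pj'$, of degree $p$.

A point of $Z\sm Z_\infty$ with $\tau\neq0$ has exactly one non-nodal singularity. Its image in $\Pj^1$ is a root of $G$ of order $2$ or $3$ if $p=2$, and a root of $f$ of order $3$, $4$ or $5$ if $p=3$. This root is purely inseparable of degree at most $p$, so its image in $\Pj'$ is rational. Hence the point lifts to $W'$.

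It remains to push forward $1$ and $h'-p\lambda_1$ from $W'$. These pull back to $1$ and $p(h-\lambda_1)$ on $W_3$. The ring $B$ has no $p$-torsion, so \eqref{eq:W3p} shows that their pushforwards are $24'\sigma$ and $-4'\mu$.

\smallskip
Finally, we reduce the classes of Steps 1 and 2 modulo $(24'\sigma,4'\mu)$. For $p=2$, equation \eqref{eq:idA} gives
\[
\lambda_2(9\lambda_2-2\lambda_1\gamma)=-15\lambda_2^2,\qquad3\delta\lambda_1\lambda_2=30\lambda_2^2.
\]
For $p=3$ we get $4\varepsilon=-80\lambda_2^2$ and $8\delta\lambda_1\lambda_2=80\lambda_2^2$. This completes the proof of Proposition~\ref{prop:unstable}.

\section{Excising the Boundary Strata}\label{sec:boundary}

\begin{propn}\label{prop:boundary}
For each closed stratum $\Delta_\star$, the image of $\CH_*^\Gamma(\pi^{-1}\Delta_\star)$ in $R_p$ is the ideal $J_\star$ of Theorem~\ref{thm:main}.
\end{propn}

For $\Delta_1$ this is clear, as $\{\tau=0\}$ is linear over a point and has class $\delta$. For the other strata we use envelopes defined over $\Z$.

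\subsection{Curves with chosen nodes}
For $r=1,2,3$, let $\Sigma_r\to X^s$ parametrize unordered sets of $r$ nonseparating nodes. This map is finite, because the scheme of nonseparating nodes is finite and unramified over $X^s$. A field-valued point with exactly $r$ nonseparating nodes lifts to $\Sigma_r$.

Put $\cH_1=\cK$ and $\cH_3=\Pj\cS_3|_{\tau\ne0}$, and recall $\cH_2$ from \S\ref{sec:unstable}.

\begin{lem}\label{lem:Sigma}
Over $\Z$, the scheme $\Sigma_r$ is linear over $\cH_r$.
\end{lem}

\begin{proof}
A singular point of $C$ is the only point in its fibre over $\cK$. So $r$ nodes map isomorphically onto an \'etale divisor $D$ of degree $r$. A curve with $\tau=0$ has at most one nonseparating node on each component, so $D\in\cH_r$.

The nodes form the graph of a section $z_0$ of $\oo_D(3)\otimes L^{-1}$. The curve is singular along this graph exactly when
\[
G|_D=-2z_0,\qquad H|_{2D}=(\tilde z^2+G\tilde z)|_{2D}.
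\]
Here $\tilde z$ is any extension of $z_0$ to $2D$; by the first equation, the choice does not matter. For $D\in\cH_r$, the maps $\cS_3\to H^0(\oo_D(3))$ and $\cS_6\to H^0(\oo_{2D}(6))$ are surjective. So choosing $z_0$, then $G$, then $H$ gives a tower of affine bundles over $\cH_r$, in which $\Sigma_r$ is open.
\end{proof}

Thus $\CH^*_\Gamma(\Sigma_r)$ is generated over $A$ by the powers of $h$ if $r=1$. For $r=2,3$ it is generated by the powers $\xi^i$ with $0\le i\le r$, where $\xi=c_1(\oo_{\Pj\cS_r}(-1))-\gamma$. For $r=1,2$, the same classes generate the Chow ring of the divisor $\Sigma_r\cap\{\tau=0\}$, whose class is $\delta$. By specialization, it suffices to compute the pushforwards in $R_0$.

\subsection{The pushforwards}
In characteristic zero, $\Sigma_1$ is the restriction of $W_2$ to $X^s$. So it contributes $(\delta_0,\beta)$. Its divisor $\tau=0$ contributes
\[
\delta\delta_0=12\delta\lambda_1,\qquad\delta\beta=-24\delta\lambda_2.
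\]

Next, $\Sigma_2$ is the restriction of $Y_2$. By Lemma~\ref{lem:Y} and \eqref{eq:idR}, the classes $1,\xi,\xi^2$ push forward to
\[
\theta:=60\lambda_1^2-12\delta\lambda_1,\qquad-12\gamma\sigma=\lambda_1\theta,\qquad12\gamma\lambda_1\sigma-20\gamma\lambda_1\lambda_2=-\lambda_1^2\theta.
\]
So $\Sigma_2$ contributes $(\theta)$, and its divisor $\tau=0$ contributes $(\delta\theta)=(144\delta\lambda_2)$.

Finally, $\Sigma_3$ is the restriction of $\{(g,Q,G,f)\in\Pj\cS_3\times_\cQ X:f\in\langle g^2\rangle\}$. This space is proper over $X$. Its fibre over $X_1$ is empty, since $g$ vanishes at $x=0$. Let $u_0,\dots,u_3$ be the weights of $\cS_3\otimes L^{-1}$ on $X_0$. There the pushforward of $\xi^i$ is
\[
\sum_{l}\frac{u_l^i\,w_0\cdots w_6}{2u_l\prod_{m\ne l}(u_m-u_l)}.
\]
This vanishes for $i=1,2,3$. For $i=0$ it equals
\[
\frac{w_0\cdots w_6}{2u_0u_1u_2u_3}=8\lambda_1(16\lambda_2-3\lambda_1^2).
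\]
By Proposition~\ref{prop:detect} and \eqref{eq:idR}, the contribution of $\Sigma_3$ is generated by
\[
8\gamma(16\lambda_2-3\lambda_1^2)=80\gamma\lambda_2=96\delta\lambda_2.
\]

\subsection{Conclusion}\label{subsec:conclusion}
The preimages of the strata are enveloped as follows:
\begin{itemize}
\item $\Delta_{000}$ by $\Sigma_3$, giving $(96\delta\lambda_2)$;
\item $\Delta_{001}$ by $\Sigma_2\cap\{\tau=0\}$, giving $(144\delta\lambda_2)$;
\item $\Delta_{00}$ by $\Sigma_2$ and $\Sigma_3$, giving $(\theta,96\delta\lambda_2)=(\theta,48\delta\lambda_2)$;
\item $\Delta_{01}$ by the divisors $\tau=0$ in $\Sigma_1$ and $\Sigma_2$, giving $(12\delta\lambda_1,24\delta\lambda_2)$;
\item $\Delta_0$ by all three $\Sigma_r$, giving $(\delta_0,\beta)$, since $\theta=6\lambda_1\delta_0$ and $96\delta\lambda_2=-4\delta\beta$.
\end{itemize}
This proves Proposition~\ref{prop:boundary}, and with it Theorem~\ref{thm:main}.

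For Theorem~\ref{thm:ct}, note that in $A$
\[
\delta\delta_0=12\delta\lambda_1-2\delta\gamma,\qquad\delta\beta=(2\lambda_1-\delta)\delta\gamma-24\delta\lambda_2.
\]
With \eqref{eq:idA} and \eqref{eq:idR}, this gives $I_0+J_0=(12\delta\lambda_1,24\delta\lambda_2,\delta_0,\beta)$. The other generators of $I_p$ are those listed in Theorem~\ref{thm:ct}, except for $\delta\gamma$ when $p=2$. That one follows from $3\sigma$ by \eqref{eq:idA}.

We can also identify $R_p$ for $p>0$. The kernel of $R_0\to R_p$ is $p$-primary torsion. On the other hand,
\[
R_p\otimes\Z_{(p)}=(A\otimes\Z_{(p)})/(\delta\gamma,\sigma,\mu,\lambda_2^2)
\]
is spanned by $1,\lambda_1,\delta,\lambda_2,\delta\lambda_1,\lambda_1\lambda_2$. It has rank six by \cite{Mum}, so it is free. Hence $R_p$ is $R_0$ modulo its $p$-primary torsion.

\section{The Universal Curve and Other Bases}

In this section we use the representation
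\[
\bA=(P_2\otimes L_\delta)\oplus(P_3\otimes L^{-1})\oplus(P_6\otimes L^{-2}).
\]
An open subset of $\bA$ is an affine bundle over $X$.

\subsection{One marked point}
On the universal curve $\Mb_{2,1}\to\Mb_2$, let $\psi$ be the class of the relative dualizing sheaf, and put
\[
\vartheta=\psi^2-\lambda_1\psi+\lambda_2,\qquad\nu=(3\psi-\gamma)(4\psi-\gamma),\qquad\rho=\lambda_1(\delta\psi-2\vartheta)-\delta\lambda_2.
\]

\begin{thm}\label{thm:pointed}
Over any field,
\begin{align*}
\CH^*(\Mb_{2,1})&\cong\CH^*(\Mb_2)[\psi]/\big(\delta\gamma,\ 2'\gamma\vartheta,\ (\psi-\gamma)\vartheta,\ 2'\psi\nu,\ 24'\rho\big),\\
\CH^*(\M_{2,1}^\ct)&\cong\CH^*(\Mb_{2,1})/(\delta_0,\beta,\nu).
\end{align*}
\end{thm}

\begin{proof}
\emph{The ambient ring.} Consider the two equations of $C$ in $\Pj(1,1,2,3)\times\bA$. They force $(x,y)\ne0$, so they are independent affine-linear conditions on $(Q,H)$. The stack they define is thus a tower of affine bundles over $\Pj(1,1,2)$, with Chow ring $A[\psi]/(2\psi\vartheta)$. Inside the divisor $\tau=0$, we must delete the loci where $q$ is degenerate and where $c=0$.

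On the locus $x=0$, which has class $\vartheta$, the form $q$ is unconstrained, and $c=0$ means $z=0$. This gives the relations $2'\gamma\vartheta$, $\delta\gamma\vartheta$ and $(3\psi-\gamma)\vartheta$.

Where $x\neq0$, both loci are linear over $\Pj^1$, so only the classes of their closures matter. The discriminant of $q$, a section of $L^2$, vanishes doubly along the first, and $c$ vanishes simply along the second. Neither section vanishes identically on $x=0$. Since there is no torsion in degree two, the classes are $\delta\gamma$ and $-2\delta\gamma$. Therefore
\[
\CH^*_\Gamma(C)=A[\psi]/\big(\delta\gamma,\ 2'\gamma\vartheta,\ (\psi-\gamma)\vartheta\big).
\]
By the argument for Proposition~\ref{prop:model}(2), it remains to perform two excisions on $C$.

\smallskip
\emph{The loci to be excised.} In the first excision, $Z$ is the unstable locus, and $\Sigma\subset C$ is the locus of non-nodal singular points. In the second, performed over $X^s$, we take $Z=\pi^{-1}\Delta_0$ and $\Sigma=\Sigma_1$.

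The locus of all singular points with $x\neq0$ is linear over $\Pj^1$, as in Lemma~\ref{lem:Sigma}. In characteristic zero it is the divisor $W_2$ inside $W_1=\{2z+G=0\}$, so its class is $\nu$. By specialization this holds for all $p$. The non-nodal points form a divisor in it, again linear over $\Pj^1$. This divisor is cut out by the second derivative of $f$ if $p\ne2$, and by $dG$ if $p=2$. So $\Sigma$ contributes $(2'\psi\nu)$ in the first excision and $(\nu)$ in the second.

The quotient of $X_1$ by its torus is the \'etale double cover of $\{\tau=0\}/\Gamma$ given by choosing a root of $q$. Let $\tilde C\to X_1$ be the component $x_1=0$, and let $j$ be the induced finite map of quotient stacks from $\tilde C$ to $C$. It is an isomorphism onto $\{\tau=0\}$ away from $x=0$. The section $x_0=0$ of $\tilde C$ has class $\psi-a$ and doubly covers $\{x=0\}$. Hence
\[
j_*1=\delta,\qquad j_*a=\delta\psi-2\vartheta,\qquad j_*a^2=\rho.
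\]

Now $Z\cap X_1$ is the union of two loci, according to which component is cuspidal (in the first excision) or nodal (in the second). Each is enveloped by marking the singular point on that component, or is itself linear if $p=2,3$ and the singularity is a cusp. By \eqref{eq:weights}, the resulting ideal $\tilde J\subset\Z[a,b]$ is $(24'a^2,24'b^2)$ in the first excision and $(12a,12b)$ in the second.

\smallskip
\emph{Generators for the relations.} We claim that the classes supported on $C|_Z$ are generated by $[\Sigma]$, by $j_*\tilde J$, and by pullbacks of classes supported on $Z$. We treat three pieces in turn.

Over $\tau\ne0$, each envelope $Y$ of \S\S\ref{sec:unstable}--\ref{sec:boundary} is open in an affine bundle over some $Y_0$. Along the fibres of this bundle, $Q$ and $G$ are fixed, and $H$ moves in a coset of a linear system. That system either consists of all sections vanishing on a multiple of the chosen point or divisor, or contains all $p$-th powers, with $p=2$ or $3$. So its base points lie under $\Sigma$. Away from them, $z^2+Gz=H$ is a nontrivial affine-linear condition on $H$. Thus $C|_Y\sm\Sigma$ is linear over $Y_0\times\Pj^1$, and its Chow ring is generated by $\psi$ and pullbacks from $Y$.

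The same argument applies to $\tilde C\sm\{x=0\}$ and the envelopes of $Z\cap X_1$. It shows that the piece $\{\tau=0,\ x\ne0\}$ contributes only $j_*\tilde J$.

The last piece $\{x=0\}$ is isomorphic to the divisor $\{\tau=0\}\subset X$. Curves with exactly one offending component lift to the double cover, and contribute $j_*((\psi-a)\tilde J)$. Curves with two are enveloped by the divisor $\tau=0$ in $Y_3$, $Z_\infty$ or $\Sigma_2$. The Chow ring of that divisor is generated by restricted classes, so these curves contribute $\vartheta$ times pullbacks of classes supported on $Z$. This proves the claim.

\smallskip
\emph{The ideals $j_*\tilde J$.} In the first excision, use $a^2+b^2=\sigma$ and the relation $24'\sigma=0$. It then suffices to push forward $24'a^2$ and $24'a^2(\psi-a)$. The first gives $24'\rho$. The double cover has class $2h+\delta$ in $\Pj^1\times\{\tau=0\}$, so the second gives $24'\vartheta(\sigma+\gamma\lambda_1)=0$.

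In the second excision, $\tilde J$ is generated over $A$ by $12\lambda_1$, $12a$ and $12\lambda_2$. Using \eqref{eq:W2} and $\delta\gamma=2\gamma\vartheta=0$, we find that their pushforwards are
\[
\delta\delta_0,\qquad\delta_0\psi+\beta-2\nu,\qquad\delta\delta_0\psi-\delta_0\vartheta-\delta\nu.
\]
All three lie in $(\delta_0,\beta,\nu)$.
\end{proof}

\subsection{Other bases}
Let $U$ be an open union of strata of $\Mb_2$ over $\Z$. Let $I_p(U)\subset A$ be its ideal of relations in characteristic $p$, given by Theorem~\ref{thm:main}. Chow rings over a Dedekind domain are understood as in \cite[\S20.2]{Ful} and \cite{EG}.

\begin{thm}\label{thm:base}
Let $S$ be smooth and quasi-projective over a field or a Dedekind domain. Let $\mathfrak a_p\subset\CH^*(S)$ be the ideal of classes supported on the locus $p=0$. Then
\[
\CH^*(U\times S)\cong\CH^*(S)[\lambda_1,\lambda_2,\delta_1]\big/\big(I_0(U)+\mathfrak a_2I_2(U)+\mathfrak a_3I_3(U)+\mathfrak a_5I_5(U)\big).
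\]
In particular, the characteristic zero presentations hold over $\Z$.
\end{thm}

\begin{proof}
Let $Z_U\subset\bA$ be the complement of the preimage of $\pi^{-1}U$. By Lemma~\ref{lem:section}, the left side is the quotient of $\CH^*_\Gamma(\bA\times S)=\CH^*(S)\otimes A$ by the image of $\CH_*^\Gamma(Z_U\times S)$. Our envelopes show that, for every field $K$, the group $\CH^\Gamma_*(Z_U\times\operatorname{Spec}K)$ is generated by classes defined over the prime field.

Let $V\subset S$ be an integral closed subscheme whose function field has characteristic $p$. It is flat over $\Z$ if $p=0$, and over $\F_p$ otherwise. So any class on $Z_U\times V$ agrees, over the generic point of $V$, with the flat pullback of a class defined over $\Z$ or $\F_p$. The difference is supported over a proper closed subset of $V$. The images of these pullbacks are exactly the classes $[V]\otimes\phi$ with $\phi\in I_p(U)$.

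By Noetherian induction, the image of $\CH_*^\Gamma(Z_U\times S)$ is generated by these classes as $V$ varies. Since $I_0(U)\subset I_p(U)$, with equality for $p>5$, this is the stated ideal. For $S=\operatorname{Spec}\Z$, each $\mathfrak a_p$ is zero.
\end{proof}

\end{document}
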